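# Existence of the Largest Consistent Set in Continuous Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the largest consistent set of Chwe (1994) is guaranteed to be nonempty in strategic-form games with compact strategy sets and continuous payoffs. With two players, it is always nonempty. With three players, it can be empty, even when payoffs are polynomial and each is linear in the player's own strategy. With four, it can be empty in the mixed extension of a game with two actions per player. These failures are exceptional: when strategy sets have no isolated points, the largest consistent set is nonempty on an open and dense set of payoffs, for any number of players. As a by-product, we show that every finite two-player game has a farsighted stable set.

## 1 Introduction

This paper settles the existence question for the largest consistent set in continuous strategic-form games. The largest consistent set (Chwe, 1994) is a benchmark prediction for farsighted coalitions. A coalition that considers a deviation forms a conjecture about where the ensuing reactions could end, and stays put if some stable end point leaves one of its members no better off. Much of the concept's appeal is that it is nonempty in every finite game, whereas stable sets may fail to exist. Yet prices, quantities, and mixed strategies vary continuously. To our knowledge, whether compactness and continuity suffice for nonemptiness has been open since the concept was introduced, even with two players.

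Formally, we study games with finitely many players, compact metric strategy sets, and continuous payoffs. Any coalition can publicly change its members' strategies, and only the final profile matters for payoffs. Section 2 defines the solution concept and explains why existence does not follow from finite approximation.

Our main result, Theorem 1, shows that the largest consistent set is nonempty in every such game with two players. It requires no convexity and places no restriction on ties. The proof, outlined in Section 3, uses the maximin value of the *difference* between the two payoffs to locate a point on the efficient frontier, and builds a self-enforcing set next to that point. The same approach delivers a farsighted stable set in every finite two-player game (Proposition 1).

Section 4 shows that Theorem 1 does not extend to three players. The game on $[0,1]^3$ with payoffs
$$u_1=x(1-y)z,\qquad u_2=yz,\qquad u_3=-yz(2-x-y)$$
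has an empty largest consistent set, and so does the mixed extension of a closely related four-player game (Theorem 2). We then show that, on strategy sets without isolated points, the games with an empty largest consistent set are nowhere dense (Theorem 3).

**Related Literature** Indirect dominance originates with Harsanyi (1974). We are closest to Chwe (1994) and Xue (1997). Chwe proves nonemptiness when the set of outcomes is countable and contains no infinite chain of indirect dominance. Xue relaxes both conditions, which allows applications such as Cournot oligopoly. These are sufficient conditions on the dominance relation, to be verified model by model. Our assumptions concern only strategy sets and payoffs, and Theorem 2 shows that compactness and continuity cannot replace such conditions in general.

A second strand computes farsighted solutions in strategic-form games (e.g., Suzuki and Muto, 2005). For two players, Kawasaki (2015) relates farsighted stable sets to maximin and minimax values. Bloch and van den Nouweland (2021) characterize singleton farsighted stable sets, and connect myopic stable sets to an auxiliary two-sided matching problem. Both ideas have counterparts in our proof: we start from a maximin strategy, and one step is a two-sided fixed-point argument of the kind that Adachi (2000) and Fleiner (2003) use for stable matchings. Theorem 1 differs in that it covers every continuous two-player game.

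Finally, our work relates to existence results for other dominance-based solutions. Ray and Vohra (2015) study farsighted stable sets in characteristic function games, and Dutta and Vartiainen (2020) obtain history-dependent solutions for finite games and for transferable utility partition function games. Demuynck et al. (2019) obtain existence on compact spaces for myopic players, by asking only that dominance paths approach the solution. We leave Chwe's definition unchanged.

## 2 Model

**Games** The set of players is $N=\{1,\dots,n\}$. Player $i$ has a nonempty compact metric strategy set $X_i$ and a continuous payoff function $u_i$ on the set of profiles $Z=\prod_i X_i$. We write $u=(u_1,\dots,u_n)$ and compare vectors coordinatewise. A profile is *weakly efficient* if no profile is strictly better for every player.

**Moves** A coalition is a nonempty set $S\subseteq N$. It can *move* from profile $a$ to profile $d$, written $a\to_S d$, if $a_i=d_i$ for all $i\notin S$.

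**Definition 1 (Indirect dominance).** Profile $e$ *dominates* profile $d$ if there is a path
$$d=d^0\to_{S^0}d^1\to_{S^1}\cdots\to_{S^{m-1}}d^m=e,\qquad m\ge1,$$
with $u_i(d^k)<u_i(e)$ for all $k<m$ and all $i\in S^k$. We denote by $R(d)$ the set consisting of $d$ and the profiles that dominate $d$.

In words, $R(d)$ collects the end points that a coalition may conjecture after moving to $d$. Each later mover must strictly prefer the end point to the profile it leaves. A path to $e$ can be prefixed by any moves whose movers strictly prefer $e$ to the profiles they leave. We often use the following special case.

**Observation 1.** If $d'\in R(d)$, $e\in R(d')$, and $u(e)\ge u(d')$, then $e\in R(d)$.

**Consistency** Profile $e$ *deters* the move $a\to_S d$ if $e\in R(d)$ and $u_i(e)\le u_i(a)$ for some $i\in S$. For $V\subseteq Z$, let $\Phi(V)$ be the set of profiles from which every move is deterred by some element of $V$.

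**Definition 2 (Consistent sets).** A set $V$ is *consistent* if $V=\Phi(V)$, and *self-enforcing* if $V\subseteq\Phi(V)$.

The map $\Phi$ is monotone. By the theorem of Tarski (1955), it has a largest fixed point, which contains every self-enforcing set. This fixed point, denoted by $L$, is the *largest consistent set*. To prove $L\neq\emptyset$, it is therefore enough to exhibit a nonempty self-enforcing set. Besides Tarski's theorem, the only result we borrow is that $L\ne\emptyset$ whenever $Z$ is finite (Chwe, 1994), and we need it only for Theorem 3.

**Stable sets** A set $V$ is *externally stable* if it meets $R(d)$ for every $d\in Z$. Because $N$ can move anywhere, every nonempty self-enforcing set is externally stable. A *farsighted stable set* is an externally stable set in which no element dominates another. As Chwe observes, such a set is self-enforcing: after an undeterred move from $a\in V$ to $d$, any element of $V\cap R(d)$ would dominate $a$.

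**Remark 1 (Why limits do not suffice).** Dominance is defined by strict inequalities, and the length of a path is unbounded. A profile that deters a move on each of a sequence of finite grids may therefore fail to deter it in the limit. Theorem 2 shows that this difficulty cannot be avoided in general.

## 3 Two-player games

This section presents our existence result and describes the construction behind it.

**Theorem 1 (Existence with two players).** *Every two-player game has a nonempty self-enforcing set of weakly efficient profiles. In particular, its largest consistent set is nonempty and externally stable.*

The theorem covers, for instance, the mixed extension of every finite two-player game and every duopoly with compact strategy sets and continuous profits. The proof is in Appendix A. We set up its main objects here.

**A normalization** Player 1 chooses a row $x$ and player 2 a column $y$. Adding a constant to a payoff function changes none of the definitions. We first add a constant to $u_1$ so that $\max_x\min_y(u_1-u_2)=0$. We then add a common constant to both payoffs so that $\max_Z\min\{u_1,u_2\}=0$. Three properties follow.

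- **(N1)** No profile gives both players a positive payoff, and $C=\{a\in Z:u(a)\ge0\}$ is nonempty.
- **(N2)** Every row contains a profile with $u_1\le u_2$.
- **(N3)** Some row $x^\circ$ has $u_1\ge u_2$ throughout.

By (N1), the profiles in $C$ are weakly efficient, and $C$ is the disjoint union of
$$E_1=\{u_1>0=u_2\},\qquad E_2=\{u_2>0=u_1\},\qquad E_0=\{u_1=u_2=0\}.$$
Thus, the payoffs in $C$ lie on a horizontal arm, a vertical arm, and the corner where the arms meet.

Call a sequence of moves *safe* if every mover has a negative payoff at the profile he leaves. We allow the empty sequence. A safe sequence can be prefixed to any path that ends in $C$.

**Lemma 1.** *From every profile, some safe sequence leads to $C$.*

Lemma 1 ensures that every move can be followed by a return to $C$. If the arms are empty, all profiles in $C$ have the same payoffs, and $C$ is self-enforcing. The difficulty lies in the arms. Along $E_1$, player 2 is indifferent, so he may be unwilling to undo a gain by player 1. Player 1 may then have an infinite sequence of undeterred improvements.

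**Two cases** Let
$$c(y)=\max\{u_1(x,y):x\in X_1,\ u_2(x,y)\ge0\},$$
with $c(y)=-\infty$ if no such $x$ exists. Note that $c(y)>0$ if and only if column $y$ meets $E_1$.

**Definition 3 (Securing a payoff).** Row $x$ *secures* $s\ge0$ if every column $y$ satisfies
$$c(y)>s\qquad\text{or}\qquad u_2(x,y)<0\ \text{ and }\ u_1(x,y)\ge s.$$

If some row secures $0$, we build the solution inside $E_1$. It consists of player 1's best profile of $E_1$ in each column whose value $c(y)$ he cannot secure. If no row secures $0$, the solution may need both arms. We then select profiles from each arm so that a profile is left out exactly when the other player can move directly to a selected profile on his own arm. This selection is a fixed point of a monotone map. It need not be closed, and continuity is used to show that the missing limit points do no harm.

When $C$ contains only finitely many payoff vectors, infinite sequences of improvements cannot arise within an arm, and the conclusion can be strengthened.

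**Proposition 1.** *A two-player game has a farsighted stable set if it is finite, or if all its weakly efficient profiles are Pareto efficient.*

## 4 Three or more players

We now turn to larger games. Section 4.1 shows that existence can fail, and Section 4.2 shows that it fails only on a small set of games.

### 4.1 Games with an empty largest consistent set

**Theorem 2 (Nonexistence).**

1. *For every $n\ge3$, there is a game on $[0,1]^n$ with polynomial payoffs, each affine in the player's own strategy, whose largest consistent set is empty.*
2. *There is a four-player game with two actions per player whose mixed extension has an empty largest consistent set.*

*Consequently, none of these games has a farsighted stable set.*

The proof is in Appendix B and rests on the following example.

**Example 1.** Players 1, 2, and 3 choose $x$, $y$, and $z$ in $[0,1]$, respectively. Payoffs are
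$$u_1=x(1-y)z,\qquad u_2=yz,\qquad u_3=-yz(2-x-y).$$
Think of player 1 as choosing the scale of a project, player 2 as choosing how much of it to seize, and player 3 as able to shut it down by setting $z=0$.

Start from $(x,0,1)$. If $x<1$, any seizure hurts player 3, who would respond by shutting the project down. Player 2 cannot gain, so player 1 can safely raise $x$ as long as he stays below $1$. At $x=1$, a complete seizure costs player 3 nothing. He has no strict reason to respond, so player 2 seizes the project. Hence, player 1 upsets every profile $(x,0,1)$ with $x<1$, and player 2 upsets their limit. The outcome of the seizure, $(1,1,1)$, cannot be reached from these profiles, because player 1 would have to take part in bringing it about. No stable outcome can thus follow $(0,0,1)$, and the consistency requirement unravels from there.

On a finite grid, the argument would stop at the last value of $x$ below $1$. The mechanism resembles one familiar from continuous games of perfect information, where existence depends on how indifferent players break ties (see Harris, 1985). Under indirect dominance the tie-breaking rule is fixed, because an indifferent player never moves.

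**Remark 2 (Individual moves).** The proof for Example 1 uses only deviations by single players. Its conclusion therefore holds whichever larger coalitions are allowed to move.

### 4.2 Generic existence

Fix the strategy sets and identify a game with its payoff function $u$. We endow the space of continuous payoff functions with the norm $\|u\|=\max_{i}\max_{a\in Z}|u_i(a)|$.

**Theorem 3 (Generic existence).** *Suppose no $X_i$ has an isolated point. Then the games with a nonempty largest consistent set contain an open and dense set.*

The assumption holds, for example, when each strategy set is convex and is not a singleton. The proof, in Appendix B, perturbs a given game so that each point of a fine grid is a small peak for all players, with a small valley nearby. Any player who is dissatisfied with a profile near a peak can step into the valley, from which everyone wants to climb to the peak. The perturbed game inherits a solution from the finite game on the grid, and so do all games close to it.

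## 5 Conclusions

Compactness and continuity guarantee a nonempty largest consistent set in strategic-form games with two players, but not with three or more. On strategy sets without isolated points, existence is restored for an open and dense set of payoffs.

Three questions remain. First, Theorems 1 and 2 settle existence in mixed extensions of finite games except when there are exactly three players. Second, Theorem 3 uses the uniform norm, and we do not know whether emptiness can survive all small smooth perturbations. Finally, our proof of Theorem 1 lets the two players move jointly. Whether the theorem holds when only individual moves are allowed is open.

## A Omitted proofs from Section 3

Payoffs are normalized as in Section 3. We use two consequences of (N1) and (N3). Row $x^\circ$ contains no element of $E_2$, and every profile in row $x^\circ$ that is not in $C$ has $u_2<0$.

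**Proof of Lemma 1.** Let $d\notin C$. If $u_2(d)<0$, player 2 moves to a profile with $u_1\le u_2$, which exists by (N2). That profile is in $C$ or has $u_1<0$. From any profile with $u_1<0$, player 1 moves to row $x^\circ$. The result is in $C$ or has $u_2<0$. In the latter case, player 2 moves to a profile of row $x^\circ$ with $u_1=u_2$, which exists by (N2) and (N3). That profile is in $C$ or gives both players negative payoffs, in which case they move jointly to $C$. ∎

Theorem 1 follows from the next two lemmas, because all elements of $C$ are weakly efficient.

**Lemma A.1.** *If some row secures $0$, then $E_1$ contains a nonempty self-enforcing set.*

*Proof.* Let $U$ be the set of $s\ge0$ that no row secures. A row that secures $s$ also secures every $s'\in[0,s]$. Hence, $U$ contains every number above any of its elements. By assumption, $0\notin U$.

Let $t=\max_C u_1$, so that $c(y)\le t$ for all $y$, with equality for some $y$. A row that secured $t$ would have $u_1\ge t\ge0>u_2$ throughout, contrary to (N2). Thus, $t\in U$. Define
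$$V=\{(x,y):u_2(x,y)\ge0\ \text{ and }\ u_1(x,y)=c(y)\in U\}.$$
Every column with $c(y)\in U$ meets $V$, so $V\ne\emptyset$. By (N1), $V\subseteq E_1$.

*Step 1: There is a row $x^*$ such that $u_2(x^*,y)<0$ whenever $c(y)\notin U$.*

Let $s^*=\inf U$. If $s^*\notin U$, let $x^*$ secure $s^*$. Since $c(y)\notin U$ implies $c(y)\le s^*$, this row has the required property.

If $s^*\in U$, then $s^*>0$. Take rows $x_k$ that secure numbers $s_k<s^*$ with $s_k\to s^*$, and pass to a subsequence with $x_k\to x^*$. Suppose $c(y)\notin U$, so that $c(y)<s^*$. For large $k$, we have $c(y)\le s_k$ and therefore $u_1(x_k,y)\ge s_k$. In the limit, $u_1(x^*,y)\ge s^*>c(y)$. The definition of $c$ then gives $u_2(x^*,y)<0$.

*Step 2: If $a\in V$ and $u_2(d)<0$, some $e\in V\cap R(d)$ has $u_1(e)\le u_1(a)$.*

Let $s=u_1(a)\in U$. Player 2 strictly prefers every element of $V$ to $d$. The row $x$ of $d$ does not secure $s$, so he can move to a profile $(x,y)$ with $c(y)\le s$ and with $u_2(x,y)\ge0$ or $u_1(x,y)<s$. There are three possibilities.

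- (i) $u_2(x,y)<0$. Then $u_1(x,y)<s$, so both players strictly prefer $a$ and move there jointly.
- (ii) $u_2(x,y)\ge0$ and $c(y)\in U$. Either $(x,y)\in V$, or $u_1(x,y)<c(y)$ and player 1 moves to an element of $V$ in column $y$. The end point gives him $c(y)\le s$.
- (iii) $u_2(x,y)\ge0$ and $c(y)\notin U$. Then $u_1(x,y)\le c(y)$ is below every element of $U$, so player 1 strictly prefers every element of $V$ to $(x,y)$. He moves to $(x^*,y)$, where $u_2<0$.

In case (iii), repeat the argument from $(x^*,y)$. By Step 1, case (iii) cannot occur in row $x^*$, so the path ends in case (i) or (ii).

*Step 3: $V$ is externally stable.*

If $u_2(d)<0$, apply Step 2. If $u_2(d)\ge0$, then $d$ is as in case (ii) or (iii), and the same moves lead to $V$.

*Step 4: $V$ is self-enforcing.*

Let $a\in V$ and $a\to_S d$. If $2\in S$, every element of $V\cap R(d)$ deters the move, because $u_2=0$ on $V$. Suppose $S=\{1\}$. If $u_2(d)<0$, apply Step 2. If $u_2(d)\ge0$, then $u_1(d)\le u_1(a)$ by the definition of $c$. With equality, $d\in V$ deters the move. With strict inequality, player 1 can move back, so $a\in R(d)$ deters it. ∎

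**Lemma A.2.** *If no row secures $0$, then $C$ contains a nonempty self-enforcing set.*

*Proof.* By assumption, for each row $x$ there is a column $h(x)$ such that
$$\text{column }h(x)\text{ does not meet }E_1,\quad\text{and}\quad (x,h(x))\in C\ \text{ or }\ u_1(x,h(x))<0.\tag{A.1}$$

Let $\ell_i(a)$ be the set of profiles to which player $i$ can move from $a$. Thus, $\ell_1(a)$ is the column of $a$ and $\ell_2(a)$ is its row. Below, $\{i,j\}=\{1,2\}$. There are sets $A_1$ and $A_2$ such that
$$A_i=\{a\in E_i:\ell_j(a)\cap A_j=\emptyset\},\qquad i=1,2.\tag{A.2}$$
Indeed, the right-hand side is decreasing in $A_j$. Composing the two maps gives a monotone map on the subsets of $E_1$, which has a fixed point by Tarski's theorem. Define
$$\begin{aligned}
V_i&=\{a\in A_i: R(a')\text{ meets }A_j\text{ for all }a'\in A_i\cap\ell_i(a)\text{ with }u_i(a')>u_i(a)\},\\
V_0&=\{a\in E_0:\ell_1(a)\cap A_1=\emptyset=\ell_2(a)\cap A_2\},
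\end{aligned}$$
and let $V=V_0\cup V_1\cup V_2$. Whether $a\in A_i$ belongs to $V_i$ depends only on $\ell_i(a)$ and $u_i(a)$.

*Step 1: If $R(d)$ meets $A_i$, then it meets $V_i$.*

We take $i=1$. The argument uses only (N1) and (A.2), so it applies to $i=2$ as well. Let $a\in R(d)\cap A_1$ lie in column $y$. It suffices to find $a^*\in V_1$ in column $y$ with $u_1(a^*)\ge u_1(a)$. Indeed, with equality $a\in V_1$. With strict inequality, $a^*\in R(a)$ and Observation 1 applies.

Let $\sigma>0$ be the supremum of $u_1$ over the elements of $A_1$ in column $y$. If $\sigma$ is attained, take a maximizer as $a^*$. Suppose it is not. We claim that $R(a')$ meets $A_2$ for all $a'\in A_1$ in column $y$ with $u_1(a')$ close enough to $\sigma$. Any such $a'$ with $u_1(a')\ge u_1(a)$ can then serve as $a^*$.

If the claim fails, there are $a_k=(x_k,y)\in A_1$ with $u_1(a_k)\to\sigma$, $x_k\to x$, and $R(a_k)\cap A_2=\emptyset$. The limit $(x,y)$ has payoffs $(\sigma,0)$, so it lies in $E_1\setminus A_1$. By (A.2), its row contains some $b=(x,y')\in A_2$. For large $k$, we have $u_2(x_k,y')>0$, and hence $u_1(x_k,y')\le0$ by (N1). There are two cases.

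- If $u_1(x_k,y')=0$, then $(x_k,y')$ is an element of $E_2$ in the column of $b$, so it belongs to $A_2$. It also lies in the row of $a_k$, which contradicts $a_k\in A_1$.
- If $u_1(x_k,y')<0$, the path $a_k\to_{\{2\}}(x_k,y')\to_{\{1\}}b$ shows that $b\in R(a_k)$, again a contradiction.

*Step 2: If $d\in C$ and $\ell_i(d)\cap A_i=\emptyset$, then $R(d)$ meets $V_j\cup V_0$.*

If $d\in E_j$, then $d\in A_j$ and Step 1 applies. Otherwise, $u_j(d)=0$. If $\ell_j(d)$ meets $A_j$, player $j$ moves there and Step 1 applies. If it does not, then $d\notin E_i$, because otherwise $d$ would belong to $\ell_i(d)\cap A_i$. Hence, $d\in V_0$.

*Step 3: $V$ is externally stable, and in particular nonempty.*

By Lemma 1, it suffices to consider $d\in C$. If Step 2 applies for neither player, then $\ell_i(d)$ meets $A_i$ for both $i$. Some player $i$ has $u_i(d)=0$. He moves to $A_i$, and Step 1 applies.

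*Step 4: If $u_j(d)<0$, then $R(d)$ contains $C$ or meets $V_j\cup V_0$.*

If a safe sequence leads from $d$ to a profile where both payoffs are negative, a joint move shows that $R(d)\supseteq C$. Otherwise, by Step 2, it suffices to find a safe sequence to some $d'\in C$ with $\ell_i(d')\cap A_i=\emptyset$.

Suppose $j=2$ and $d$ lies in row $x$. Player 2 moves to $(x,h(x))$. If this profile is not in $C$, it has $u_1<0$ by (A.1), and player 1 moves to $(x^\circ,h(x))$. If that profile is not in $C$, it has $u_2<0$, and player 2 moves to $(x^\circ,h(x^\circ))$. If this last profile is not in $C$, both its payoffs are negative. None of these three profiles lies in a column that meets $E_1$, so the first one in $C$ can serve as $d'$.

Suppose $j=1$. Player 1 moves to row $x^\circ$. If the result is not in $C$, it has $u_2<0$, and player 2 moves to $(x^\circ,h(x^\circ))$. This profile is in $C$ or has both payoffs negative. Row $x^\circ$ does not meet $E_2$, so the first of these profiles in $C$ can serve as $d'$.

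*Step 5: $V$ is self-enforcing.*

Let $a\in V$. A joint move to $d$ is deterred by any $e\in V\cap R(d)$, because some player receives $0$ at $e$ and $u(a)\ge0$.

Now let player $i$ move alone to $d$. The move is deterred if $R(d)$ contains $a$. It is also deterred if $R(d)$ meets $V_j\cup V_0$, because $u_i=0$ on that set. If $u_i(d)<u_i(a)$, then $a\in R(d)$. If $u_j(d)<0$, Step 4 applies. We may therefore assume that $d\in C$ and $u_i(d)\ge u_i(a)$.

If $a\in V_j\cup V_0$, then $\ell_i(d)=\ell_i(a)$ does not meet $A_i$, and Step 2 applies. If $a\in V_i$, then $d\in E_i$, and three cases remain.

- If $d\notin A_i$, player $j$ can move from $d$ to $A_j$ by (A.2). By Step 1, $R(d)$ meets $V_j$.
- If $d\in A_i$ and $u_i(d)>u_i(a)$, then $R(d)$ meets $A_j$ by the definition of $V_i$. By Step 1, it meets $V_j$.
- If $d\in A_i$ and $u_i(d)=u_i(a)$, then $d\in V_i$, and $d$ itself deters the move. ∎

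**Proof of Proposition 1.** Under either hypothesis, $u(C)$ is finite. This is immediate for finite games. Under the second hypothesis, all elements of $C$ are Pareto efficient, so each of $E_0$, $E_1$, and $E_2$ contains at most one payoff vector.

As with (A.2), Tarski's theorem gives sets
$$B_i=\{a\in E_i:R(a)\cap B_j=\emptyset\},\qquad i=1,2.$$
Let $W_i$ consist of the elements of $B_i$ that no element of $B_i$ dominates. Let $W_0=\{a\in E_0:R(a)\cap(B_1\cup B_2)=\emptyset\}$ and $W=W_0\cup W_1\cup W_2$. An element of $E_0$ dominates no element of $C$. By construction, then, no element of $W$ dominates another.

Suppose $R(d)$ meets $B_i$, and choose $a\in R(d)\cap B_i$ with the highest $u_i$. If some $a'\in B_i$ dominated $a$, the first mover would have to be player $i$, so $u_i(a')>u_i(a)$. Observation 1 would give $a'\in R(d)$, a contradiction. Hence, $a\in W_i$.

Every $d\in C$ either belongs to $W_0$ or has $R(d)$ meeting $B_1\cup B_2$. Thus, $R(d)$ meets $W$ for all $d\in C$, and by Lemma 1 for all $d\in Z$. ∎

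## B Omitted proofs from Section 4

**Proof of Theorem 2.** We begin with Example 1, in which $u_1,u_2\ge0\ge u_3$ everywhere. Two facts about dominance paths follow. Player $i\in\{1,2\}$ never moves on a path to a profile $e$ with $u_i(e)=0$. Player 3 never moves from a profile at which $u_3=0$.

*Step 1: $R(x,y,0)=\{(x,y,0)\}$, and every $e\in L$ has $u_2(e)=0$ or is of the form $(1,1,z)$.*

All payoffs are zero when $z=0$. On a path from $(x,y,0)$, player 3 therefore never moves, the end point has zero payoffs, and nobody is willing to move first. This proves the first claim. It follows that a move by player 3 to $z=0$ can be deterred only if he already receives $0$. Hence, every $e\in L$ has $u_3(e)=0$, which means that $yz=0$ or $x=y=1$.

*Step 2: $(1,0,1)\notin L$.*

Player 2 receives $0$ at $(1,0,1)$. Let him move to $d=(1,1,1)$, where payoffs are $(0,1,0)$. A profile $e$ that deters this move has $u_2(e)=0$, so $e\neq d$ and player 2 does not move on the path to $e$. Then $e$ has $y=1$, and hence $z=0$. All payoffs at $e$ are zero, so nobody strictly prefers $e$ to $d$. This contradicts $e\in R(d)$.

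*Step 3: If $x<1$, then $L\cap R(x,0,1)\subseteq\{(x',0,1):x'\ge x\}$.*

Let $e\in L\cap R(x,0,1)$. The profile $e$ is not of the form $(1,1,z)$: such a profile gives player 1 zero, and it cannot be reached unless he moves. By Step 1, $u_2(e)=0$, so player 2 never moves. Then $y=0$ and $u_3=0$ along the path, so player 3 never moves either. Only player 1 can move, and his payoff at $(x',0,1)$ is $x'$. The claim follows.

*Step 4: $L=\emptyset$.*

For $x<1$, Step 3 shows that no element of $L$ deters player 1's move from $(x,0,1)$ to $((1+x)/2,0,1)$. Together with Step 2, this shows that no profile $(x,0,1)$ belongs to $L$. By Step 3, $L\cap R(0,0,1)=\emptyset$.

Now, if $L\cap R(d)=\emptyset$, no profile from which some player can move to $d$ belongs to $L$. Player 3's move to $(0,0,1)$ thus gives $(0,0,0)\notin L$. By Step 1, $L\cap R(x,y,0)=\emptyset$ whenever $(x,y,0)\notin L$. Moves by player 2 therefore exclude every $(0,y,0)$, moves by player 1 then exclude every $(x,y,0)$, and moves by player 3 exclude every profile.

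For $n>3$, add players with constant payoffs. They never move on a dominance path, so the argument applies for each fixed choice of their strategies. This proves part 1.

For part 2, add to Example 1 a fourth player who chooses $w\in[0,1]$, and let
$$u_1=x(1-y)z,\qquad u_2=u_4=yz,\qquad u_3=-z\big[y(1-x)+y(1-w)+w(1-y)\big].$$
These payoffs are affine in each variable, so the game is the mixed extension of its restriction to $\{0,1\}^4$. Again $u_1,u_2,u_4\ge0\ge u_3$, and all payoffs vanish when $z=0$. Moreover, $u_3=0$ if and only if $z=0$, or $y=w=0$, or $x=y=w=1$. Write profiles as $(x,y,z,w)$. The four steps carry over as follows.

1. Every profile $d$ with $z=0$ has $R(d)=\{d\}$. Every $e\in L$ has $u_2(e)=u_4(e)=0$ or is of the form $(1,1,z,1)$.
2. Let $\{2,4\}$ move from $(1,0,1,0)$ to $(1,1,1,1)$. A deterring profile has $u_2=u_4=0$, so neither player moves on the path to it. It thus has $y=1$, $z=0$, and zero payoffs, and nobody strictly prefers it to $(1,1,1,1)$. Hence, $(1,0,1,0)\notin L$.
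3. On a path from $(x,0,1,0)$ with $x<1$ to an element of $L$, players 2 and 4 never move. Therefore, player 3 never moves, and player 1 can only raise $x$.
4. As before, $L\cap R(0,0,1,0)=\emptyset$. Moves by players 3, 4, 2, 1, and 3, in that order, exclude every profile.

Finally, a farsighted stable set would be a nonempty subset of $L$. ∎

**Proof of Theorem 3.** Fix a game $u$ and $\varepsilon>0$. We construct a game $\tilde u$ with $\|\tilde u-u\|\le\varepsilon$ and a number $\eta>0$ such that every game $g$ with $\|g-\tilde u\|<\eta$ has a nonempty largest consistent set. The union of these balls, over all $u$ and $\varepsilon$, is open and dense.

*Step 1: The perturbation.*

For each $i$, take a finite set $Q_i\subset X_i$ and a map $r_i:X_i\to Q_i$ that selects a nearest point. Let $Q=\prod_iQ_i$ and $r=(r_1,\dots,r_n)$. By uniform continuity, we can choose these sets and a function $v:Q\to\mathbb R^n$ so that each $v_i$ is injective and
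$$|u_i(a)-v_i(r(a))|<\varepsilon/2\qquad\text{for all }a\in Z\text{ and }i\in N.$$

Because $X_i$ has no isolated points, each $q_i\in Q_i$ has a companion $q_i'\ne q_i$ with $r_i(q_i')=q_i$. Choose $\rho>0$ smaller than every distance between a grid point and its companion, and smaller than one third of every distance between distinct points of the same $Q_i$. Define
$$\phi(a)=\prod_i\max\Big\{0,\,1-\frac{\operatorname{dist}(a_i,Q_i)}{\rho}\Big\},\qquad \tilde u_i(a)=\phi(a)\,v_i(r(a))+(1-\phi(a))\,(u_i(a)-\varepsilon).$$
The map $r$ is locally constant where $\phi>0$, so $\tilde u$ is continuous. Moreover, $\|\tilde u-u\|\le\varepsilon$, $\tilde u=v$ on $Q$, and
$$\tilde u_i(a)\le v_i(r(a))-(1-\phi(a))\,\varepsilon/2.\tag{B.1}$$

Choose $\eta>0$ so that $2\eta$ is smaller than $\varepsilon/2$ and smaller than every gap between two values of the same $v_i$. Fix $g$ with $\|g-\tilde u\|<\eta$. From now on, $R$ refers to the game $g$.

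*Step 2: Peaks.*

Let $q\in Q$. If $r(a)=q$ and $\phi(a)=0$, then (B.1) gives
$$g_i(a)<v_i(q)-\varepsilon/2+\eta<v_i(q)-\eta<g_i(q)\qquad\text{for all }i.\tag{B.2}$$
Hence, $\{a:r(a)=q,\ g(a)\ge g(q)\}$ equals the set of profiles with $g(a)\ge g(q)$ in the product of the closed $\rho$-balls around the $q_i$. It is therefore compact, and it contains $q$. Let $m_q$ maximize $\sum_ig_i$ on this set, and define
$$M_q=\{a:r(a)=q,\ g(a)=g(m_q)\}.$$
We record two properties.

(a) *If $v_i(r(a))<v_i(q)$, then $g_i(a)<g_i(m_q)$.* Indeed,
$$g_i(a)<v_i(r(a))+\eta<v_i(q)-\eta<g_i(q)\le g_i(m_q).$$

(b) *If $r(a)=q$, then $R(a)$ meets $M_q$.* Suppose $a\notin M_q$. By the choice of $m_q$, some player $j$ has $g_j(a)<g_j(m_q)$. He moves to the companion $q_j'$. The new profile has $r=q$ and $\phi=0$. By (B.2), every player strictly prefers $m_q$ to it, and $N$ moves to $m_q$.

*Step 3: A self-enforcing set.*

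Let $L_v$ be the largest consistent set of the finite game $(Q,v)$, which is nonempty by Chwe (1994). Let $V=\bigcup_{q\in L_v}M_q$. Take $q\in L_v$, $a\in M_q$, and a move $a\to_S d$. Then $q\to_S r(d)$ is a move in the finite game. It is deterred there by some $p\in L_v$, with $v_i(p)\le v_i(q)$ for some $i\in S$.

Consider the path from $r(d)$ to $p$ in the finite game, which is empty if $p=r(d)$. Starting from $d$, let the same coalitions adopt the same strategies in the same order. The map $r$ sends each profile of this new sequence to the corresponding profile of the original path. By (a), every mover strictly prefers all elements of $M_p$ to the profile he leaves. The sequence ends at a profile that $r$ sends to $p$. By (b), it extends to some $e\in M_p\cap R(d)$.

If $p=q$, then $g(e)=g(a)$. If $p\ne q$, then $v_i(p)<v_i(q)$ because $v_i$ is injective, and (a) gives $g_i(e)<g_i(m_q)=g_i(a)$. In both cases, $e\in V$ deters the move. Thus, $V$ is a nonempty self-enforcing set of the game $g$. ∎
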